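\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\scshape\large\centering}{\thesection}{0.5em}{}
\titleformat{\subsection}{\scshape\centering}{\thesubsection}{0.4em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Ks}{\mathsf{KS}}
\newcommand{\tKs}{\widetilde{\mathsf{KS}}}
\newcommand{\ks}{\mathsf{ks}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\LIP}{\mathrm{Lip}}
\newcommand{\dks}{\di_{\Ks}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
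\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{The Korevaar--Schoen distance of a locally Minkowski space:\\
a short proof of infinitesimal Hilbertianity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\X,\di,\m)$ be a locally Minkowski length space which is doubling and
supports a Poincar\'e inequality. Magnabosco and Rigoni proved that the
intrinsic distance $\dks$ of its Korevaar--Schoen energy has two properties:
\begin{itemize}
\item[i)] it is bi-Lipschitz equivalent to $\di$,
\item[ii)] its Cheeger energy is the Korevaar--Schoen energy, so that
$(\X,\dks,\m)$ is infinitesimally Hilbertian.
\end{itemize}
We give a short proof. In a chart of small distortion, the Korevaar--Schoen
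potential and the distance $\dks$ are both described, up to a factor close to
$1$, by one constant Euclidean norm. It then suffices to let the distortion
vanish. The proof uses no differentiation theory on metric spaces, and it does
not need the model norms to be of class $C^1$.
\end{abstract}

\section{Introduction}

On a metric measure space one can measure the size of a gradient without
defining the gradient itself. This is done through the upper gradients of
\textsc{Heinonen} and \textsc{Koskela} \cite{HeK}, on which \textsc{Cheeger}
\cite{Che} and \textsc{Shanmugalingam} \cite{Sha} built their Sobolev spaces.
The resulting substitute for the Dirichlet integral is the Cheeger energy
$\Ch$. By the work of \textsc{Ambrosio}, \textsc{Gigli} and \textsc{Savar\'e}
\cite{AGS}, it can also be obtained by relaxation from the slopes of Lipschitz
functions. On a normed space $\Ch$ is quadratic only if the norm is Euclidean,
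and \textsc{Gigli} \cite{Gig} used this property to single out the spaces of
Riemannian type.

\begin{definition}
A metric measure space $(\X,\di,\m)$ is \emph{infinitesimally Hilbertian} if
$\Ch[u+v]+\Ch[u-v]=2\Ch[u]+2\Ch[v]$ for all $u,v\in L^2(\m)$.
\end{definition}

It is natural to ask when this property can be reached by a canonical change
of distance. \textsc{Magnabosco} and \textsc{Rigoni} \cite{MR} answered the
question for \emph{locally Minkowski} spaces, in which small balls around
almost every point are nearly isomorphic to balls of a normed space. For a
length space of this kind, doubling and with a Poincar\'e inequality, they
showed that the intrinsic distance $\dks$ of the energy of \textsc{Korevaar}
and \textsc{Schoen} \cite{KS} behaves as follows:
\begin{itemize}
\item $\di\le\dks\le C\di$ for some constant $C$,
\item the Cheeger energy of $(\X,\dks,\m)$ is the Korevaar--Schoen energy of
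$(\X,\di,\m)$, which is quadratic.
\end{itemize}
The purpose of this note is to give an elementary proof of their result, which
is stated in full as Theorem~\ref{thm:main}.

The heart of the matter is that the slope of a Lipschitz function with respect
to $\dks$ equals its Korevaar--Schoen potential:
\begin{equation}\label{eq:key}
\Lip_{\dks}[f]=\ks[f]\qquad\m\text{-a.e.}
\end{equation}
In \cite{MR}, which contains the only proof known to us, the two inequalities
in \eqref{eq:key} are treated separately. One relies on Cheeger's
approximation by distance functions, on the reflexivity of the Sobolev space
and on Mazur's lemma. The other relies on a Rademacher theorem for blow-ups,
derived from Cheeger's theory of generalized linear functions and from a
computation of Busemann functions. The equivalence of the distances goes
through the intrinsic distance of $\Ch$ and through Cheeger's results on
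pointwise Lipschitz constants.

We need none of these tools. Instead of blowing up at a point, we fix one chart
of distortion $\lambda>1$ and work at almost every point of it, where the
classical Rademacher theorem applies. The model norm of the chart determines a
Euclidean norm $|\cdot|$, with dual norm $|\cdot|_*$. Up to the factor
$\lambda^{N+2}$, where $N$ bounds the dimension, we show that
\[
\ks[f](x)\approx|\nabla f(x)|_*\qquad\text{and}\qquad
\dks(x,y)\approx|x-y|\quad\text{for $y$ near $x$}.
\]
The second estimate follows from the first by testing with one cone function.
Thus both sides of \eqref{eq:key} are close to $|\nabla f|_*$. Neither side
depends on the chart, so we can let $\lambda\to1$. The inequality
$\dks\le C\di$ comes from the first estimate and a telescoping sum. Apart from
textbook facts, the only outside result is the equivalence of the two
definitions of $\Ch$ mentioned above. It holds on every metric measure space,
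and \cite{MR} uses it for the same purpose.

The ingredients have the following origins. The first estimate is essentially
the computation by which the existence of $\ks[f]$ is proved in
\cite[Proposition 4.3]{MR}; limits of this kind are also studied in
\cite{GT,Gor,HP}. Up to a dimensional constant, $|\cdot|$ is the
Binet--Legendre norm of \textsc{Centore} \cite{Cen} and of \textsc{Matveev}
and \textsc{Troyanov} \cite{MT}. For diffusion matrices on Euclidean domains,
\textsc{Sturm} \cite{Stu} showed that the analogue of \eqref{eq:key} holds for
continuous coefficients and fails in general. His positive result was extended
by \textsc{Koskela}, \textsc{Shanmugalingam} and \textsc{Zhou} \cite{KSZ} and
by \textsc{Guo} \cite{Guo}, and our comparison with cones is the one used in
\cite[Section 2]{KSZ}. Charts of vanishing distortion were used to prove
infinitesimal Hilbertianity by \textsc{Lu\v{c}i\'c} and \textsc{Pasqualetto}
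\cite[Section 4]{LP}. What we add is the observation that a single fixed chart
already controls $\dks$ well enough to give the whole theorem.

\section{Preliminaries}

A \emph{metric measure space} $(\X,\di,\m)$ is a complete separable metric
space with a finite Borel measure which is positive on balls. Balls $B_r(x)$
are open, and $f_B=\fint_Bf\de\m$ is the mean of $f$ on $B$. We write
$\LIP(\X)$ for the space of Lipschitz functions and
\[
\Lip[f](x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\di(x,y)}
\]
for the slope. The slope with respect to another distance $\di'$ is
$\Lip_{\di'}[f]$. A Borel function $g\ge0$ is an \emph{upper gradient} of $f$
if $|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma g$ for every absolutely continuous
curve $\gamma\colon[0,1]\to\X$. The slope of a Lipschitz function is an upper
gradient.

\begin{definition}[Doubling condition and Poincar\'e inequality]\label{def:PI}
These two conditions ask for constants $R>0$ and $C_D,C_P,\Lambda\ge1$ such
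that
\begin{equation}\label{eq:PI}
\m(B_{2r}(x))\le C_D\,\m(B_r(x)),\qquad
\fint_{B_r(x)}|f-f_{B_r(x)}|\de\m\le
C_P\,r\Big(\fint_{B_{\Lambda r}(x)}g^2\de\m\Big)^{1/2}
\end{equation}
whenever $x\in\X$, $0<r<R$, $f\in\LIP(\X)$ and $g$ is an upper gradient of $f$.
\end{definition}

\begin{definition}[Locally Minkowski space]\label{def:LM}
We call $(\X,\di,\m)$ \emph{locally Minkowski} if there is $N<\infty$ such
that $\m$-a.e.\ point $x$ admits a normed space $(\R^n,\norm{\cdot})$ with
$1\le n\le N$ and a constant $c(x)>0$ with the following property. For each
$\varepsilon\in(0,1)$ and all sufficiently small $r>0$ there is a map
$i\colon B_r(x)\to\R^n$ such that
\begin{enumerate}
\item $i(x)=0$ and the image of $i$ contains $\{v:\norm v<1-\varepsilon\}$;
\item $(1-\varepsilon)\,\di(y,z)\le r\norm{i(y)-i(z)}\le(1+\varepsilon)\,\di(y,z)$
for all $y,z\in B_r(x)$;
\item on the image of $i$, the measure $i_\#\m/\m(B_r(x))$ lies between
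$(1-\varepsilon)c(x)\Leb^n$ and $(1+\varepsilon)c(x)\Leb^n$.
\end{enumerate}
\end{definition}

The hypotheses of \cite{MR} are stronger: there the norms are $C^1$ away from
the origin, and \eqref{eq:PI} holds for every $R$, with constants depending on
$R$. Requiring $n\ge1$ only excludes, among length spaces, the one-point
space. We shall use Definition~\ref{def:LM} through the following notion.

\begin{definition}[Charts]
Let $\lambda>1$. A \emph{$\lambda$-chart} is an open set $U\subset\X$,
identified by a bijection with an open convex subset of a normed space
$(\R^n,\norm\cdot)$, $1\le n\le N$, in such a way that for some $c>0$
\begin{equation}\label{eq:chart}
\lambda^{-1}\di(x,y)\le\norm{x-y}\le\lambda\,\di(x,y)\quad\text{for }x,y\in U,
\qquad
\lambda^{-1}c\,\Leb^n\le\m\le\lambda c\,\Leb^n\quad\text{on }U.
\end{equation}
\end{definition}

In particular $\m$ and $\Leb^n$ have the same null sets in $U$. By
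Rademacher's theorem, each $f\in\LIP(\X)$ has a gradient $\nabla f(x)\in\R^n$
at $\m$-a.e.\ $x\in U$.

\begin{lemma}\label{lem:cover}
If $\X$ is locally Minkowski and $\lambda>1$, then countably many
$\lambda$-charts cover $\X$ up to a null set.
\end{lemma}

\begin{proof}
Take $\varepsilon=1-\lambda^{-1}$, so that $1+\varepsilon\le\lambda$, and let
$x,r,i$ be as in Definition~\ref{def:LM}. The open set
$U=\{y\in B_r(x):\norm{i(y)}<1-\varepsilon\}$ contains $x$, and $y\mapsto r\,i(y)$
identifies it with a ball of $(\R^n,\norm\cdot)$. Then \eqref{eq:chart} holds
with $c=c(x)\,\m(B_r(x))\,r^{-n}$. Since $\X$ is separable, countably many of
these open sets have the same union as all of them.
\end{proof}

Suppose that two functions $F,G\colon\X\to[0,\infty)$ satisfy $F\le\lambda^kG$
a.e.\ in every $\lambda$-chart, for every $\lambda>1$ and a fixed $k$.
Applying the lemma with $\lambda=1+1/j$, $j=1,2,\dots$, we obtain $F\le G$
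a.e.\ in $\X$. This is what we mean below by \emph{letting $\lambda\to1$}.

\subsection{The Cheeger Energy}

For $u\in L^2(\m)$, the \emph{Cheeger energy} $\Ch[u]$ is the infimum of
$\liminf_k\int g_k^2\de\m$ over all sequences $u_k\to u$ in $L^2(\m)$ and all
upper gradients $g_k$ of $u_k$. When it is finite, there is an $\m$-a.e.\
smallest function $|Du|$ among the $L^2$-limits of such sequences $(g_k)$, and
$\Ch[u]=\int|Du|^2\de\m$; see \cite[Section 2]{Che}. The next statement is
contained in \cite[Lemma 4.3, Theorems 6.2 and 6.3]{AGS}, and
\eqref{eq:relax} is often taken as the definition of $\Ch$.

\begin{theorem}[Ambrosio--Gigli--Savar\'e]\label{thm:AGS}
In every metric measure space,
\begin{equation}\label{eq:relax}
\Ch[u]=\inf\Big\{\liminf_{k\to\infty}\int\Lip[f_k]^2\de\m\ :\
f_k\in\LIP(\X),\ f_k\to u\text{ in }L^2(\m)\Big\}.
\end{equation}
If $\Ch[u]<\infty$, the $f_k$ can be chosen so that $\Lip[f_k]\to|Du|$ in
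$L^2(\m)$.
\end{theorem}

\subsection{The Korevaar--Schoen Energy}

The \emph{Korevaar--Schoen potentials} of $f\in\LIP(\X)$ are
\[
\ks_r[f](x)=\Big(\fint_{B_r(x)}\frac{|f(y)-f(x)|^2}{r^2}\de\m(y)\Big)^{1/2},
\qquad \ks[f](x)=\limsup_{r\to0}\ks_r[f](x).
\]
They are bounded by the Lipschitz constant of $f$. As in \cite{MR}, we set
$\Ks[f]=\liminf_{r\to0}\int\ks_r[f]^2\de\m$, and the \emph{Korevaar--Schoen
energy} of $u\in L^2(\m)$ is
\begin{equation}\label{eq:KS}
\tKs[u]=\inf\Big\{\liminf_{k\to\infty}\Ks[f_k]\ :\
f_k\in\LIP(\X),\ f_k\to u\text{ in }L^2(\m)\Big\}.
\end{equation}

\section{A Lipschitz Criterion}

The doubling condition and the length property enter the proof only through
the following classical telescoping argument (see for instance \cite{HaK}).

\begin{lemma}\label{lem:tele}
Let $\X$ be a length space satisfying the doubling condition in \eqref{eq:PI}.
Let $u$ be continuous and integrable on balls, and suppose that
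$\fint_B|u-u_B|\de\m\le Mr$ for every ball $B$ of radius $r<R$. Then $u$ is
$8C_D^2M$-Lipschitz.
\end{lemma}

\begin{proof}
Let $0<s=\di(x,y)<R/2$ and $z\in\{x,y\}$. Put $B^0=B_{2s}(x)$ and
$B^j=B_{2^{1-j}s}(z)$ for $j\ge1$. These balls are nested, and
$\m(B^j)\le C_D^2\,\m(B^{j+1})$ for all $j\ge0$, because
$B^0\subset B_{4s}(z)$. By continuity $u_{B^j}\to u(z)$, so
\[
|u(z)-u_{B^0}|\le\sum_{j\ge0}|u_{B^{j+1}}-u_{B^j}|
\le C_D^2\sum_{j\ge0}\fint_{B^j}|u-u_{B^j}|\de\m\le4C_D^2Ms.
\]
Hence $|u(x)-u(y)|\le8C_D^2M\,\di(x,y)$. For arbitrary $x,y$, cut an almost
shortest curve between them into arcs of length less than $R/2$ and add up.
\end{proof}

\section{The Korevaar--Schoen Potentials in a Chart}

From now on $\X$ is locally Minkowski. Given a $\lambda$-chart, let $K$ be the
open unit ball of its norm $\norm\cdot$, and set
\[
\kappa=\lambda^{N+2},\qquad
|\xi|_*=\Big(\fint_K\scal\xi v^2\de v\Big)^{1/2},\qquad
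|v|=\sup_{|\xi|_*\le1}\scal\xi v .
\]
Then $|\cdot|$ and $|\cdot|_*$ are mutually dual Euclidean norms on $\R^n$.

\begin{lemma}\label{lem:ks}
Let $U$ be a $\lambda$-chart and let $f\in\LIP(\X)$ be differentiable at
$x\in U$. Then
\[
\kappa^{-1}|\nabla f(x)|_*\le\liminf_{r\to0}\ks_r[f](x)\le\ks[f](x)
\le\kappa\,|\nabla f(x)|_*.
\]
\end{lemma}

\begin{proof}
Differentiability gives
\[
I(s):=\fint_K\frac{|f(x+sv)-f(x)|^2}{s^2}\de v\longrightarrow|\nabla f(x)|_*^2
\qquad\text{as }s\to0,
\]
and $\int_{x+sK}|f-f(x)|^2\de\Leb^n=s^{n+2}\Leb^n(K)I(s)$. For small $r$,
\eqref{eq:chart} yields
$x+\lambda^{-1}rK\subset B_r(x)\subset x+\lambda rK\subset U$. We bound the
integral in $\ks_r[f](x)^2$ by means of the outer set, and $\m(B_r(x))$ by
means of the inner one:
\[
\ks_r[f](x)^2\le
\frac{\lambda c\,(\lambda r)^{n+2}\,I(\lambda r)}{r^2\,\lambda^{-1}c\,(r/\lambda)^n}
=\lambda^{2n+4}I(\lambda r).
\]
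Exchanging the two sets gives $\ks_r[f](x)^2\ge\lambda^{-2n-4}I(r/\lambda)$.
Let $r\to0$ and recall that $n\le N$.
\end{proof}

\begin{corollary}\label{cor:ks}
Put $A=2^{1+N/2}$ and let $f\in\LIP(\X)$.
\begin{enumerate}
\item[(a)] $\ks_r[f]\to\ks[f]$ a.e.\ as $r\to0$, and $\Ks[f]=\int\ks[f]^2\de\m$.
\item[(b)] $\Lip[f]\le A\,\ks[f]$ a.e.
\item[(c)] $\tKs$ satisfies the parallelogram identity on $L^2(\m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) In a $\lambda$-chart we have $\ks[f]\le\kappa^2\liminf_{r\to0}\ks_r[f]$
a.e. Let $\lambda\to1$ and use dominated convergence.

(b) In a $\lambda$-chart, let $\norm\cdot_*$ be the norm dual to $\norm\cdot$.
Given $\xi$, choose $w$ with $\norm w=1$ and $\scal\xi w=\norm\xi_*$. The ball
$\frac12(w+K)$ is contained in $K$ and has volume $2^{-n}\Leb^n(K)$, and the
mean of $\scal\xi\cdot$ on it is $\frac12\norm\xi_*$. By Jensen's inequality,
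$|\xi|_*^2\ge2^{-n-2}\norm\xi_*^2$. Hence
\[
\Lip[f]\le\lambda\norm{\nabla f}_*\le\lambda A\,|\nabla f|_*
\le\lambda\kappa A\,\ks[f]
\]
a.e.\ in the chart, and we let $\lambda\to1$.

(c) The parallelogram identity holds pointwise for $\ks_r[\,\cdot\,]^2$, so it
holds for $\Ks$ by (a). Applying it to optimal sequences for $u$ and $v$ in
\eqref{eq:KS}, we get $\tKs[u+v]+\tKs[u-v]\le2\tKs[u]+2\tKs[v]$. The same
inequality for the pair $u+v$, $u-v$ is the reverse one, because $\tKs$ is
$2$-homogeneous.
\end{proof}

\section{Main Result}

We call $f\in\LIP(\X)$ \emph{admissible} if $\ks[f]\le1$ a.e., and define
\[
\dks(x,y)=\sup\{f(y)-f(x):f\text{ admissible}\}.
\]
By Corollary~\ref{cor:ks}(a), this is the distance considered in \cite{MR}. It
is symmetric, it satisfies the triangle inequality, and $\dks\ge\di$ because
$\di(x,\cdot)$ is admissible. For the moment it might take the value $+\infty$.

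\begin{theorem}\label{thm:main}
Let $(\X,\di,\m)$ be a locally Minkowski length space satisfying
\eqref{eq:PI}. Then:
\begin{enumerate}
\item[(i)] $\di\le\dks\le8AC_D^2C_P\,\di$, where $A=2^{1+N/2}$;
\item[(ii)] $\Lip_{\dks}[f]=\ks[f]$ a.e., for every $f\in\LIP(\X)$;
\item[(iii)] the Cheeger energy of $(\X,\dks,\m)$ is $\tKs$, and
$(\X,\dks,\m)$ is infinitesimally Hilbertian;
\item[(iv)] $(\X,\dks)$ is a length space, and $\dks$ is the intrinsic
distance of $\tKs$, that is,
\begin{equation}\label{eq:intr}
\dks(x,y)=\sup\{u(y)-u(x):u\in C(\X)\cap L^2(\m),\ \tKs[u]<\infty,\
|Du|_{\Ks}\le1\text{ a.e.}\},
\end{equation}
where $|Du|_{\Ks}$ denotes $|Du|$ computed in $(\X,\dks,\m)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the identity $\Lip_{\dks}[f]=\ks[f]$}

\begin{lemma}\label{lem:dist}
Let $U$ be a $\lambda$-chart and $x\in U$. For all $y$ close enough to $x$,
\[
\kappa^{-1}|x-y|\le\dks(x,y)\le\kappa\,|x-y|.
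\]
\end{lemma}

\begin{proof}
If $f$ is admissible, then $|\nabla f|_*\le\kappa$ a.e.\ in $U$ by
Lemma~\ref{lem:ks}. Since $U$ is convex, $f$ is $\kappa$-Lipschitz on $U$ with
respect to $|\cdot|$. This proves the upper bound.

For the lower bound, choose $\delta>0$ such that
$S=\{y\in\R^n:|y-x|\le\delta\}$ lies in $U$, and consider the cone
\[
g(y)=\kappa^{-1}(\delta-|y-x|)_+\quad\text{for }y\in U,\qquad
g=0\quad\text{on }\X\setminus U.
\]
It is bounded and Lipschitz on $U$, and it vanishes outside the compact set
$S$, which has positive distance from $\X\setminus U$. Thus $g\in\LIP(\X)$,
and $\ks[g]=0$ outside $S$. In $U$ we have $|\nabla g|_*\le\kappa^{-1}$ a.e.,
so $\ks[g]\le1$ a.e.\ by Lemma~\ref{lem:ks}. Hence $g$ is admissible, and
$\dks(x,y)\ge g(x)-g(y)=\kappa^{-1}|x-y|$ for $y\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $U$ be a $\lambda$-chart and let $f$ be differentiable at $x\in U$, so
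that
\[
\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}=|\nabla f(x)|_*.
\]
By Lemma~\ref{lem:dist} and the inequality $\di\le\dks$, convergence to $x$
has the same meaning for $\di$ and for $\dks$. The same lemma then shows that
$\Lip_{\dks}[f](x)$ lies between $\kappa^{-1}|\nabla f(x)|_*$ and
$\kappa|\nabla f(x)|_*$. By Lemma~\ref{lem:ks}, so does $\ks[f](x)$. Therefore
\[
\kappa^{-2}\,\ks[f]\le\Lip_{\dks}[f]\le\kappa^2\,\ks[f]\qquad\text{a.e.\ in }U,
\]
and we let $\lambda\to1$.
\end{proof}

\subsection{Proof of equivalence and of infinitesimal Hilbertianity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iii)]
If $f$ is admissible, its upper gradient $\Lip[f]$ is at most $A$ a.e., by
Corollary~\ref{cor:ks}(b). By the Poincar\'e inequality,
Lemma~\ref{lem:tele} applies to $f$ with $M=AC_P$. Taking the supremum over
$f$ proves (i).

Consequently $(\X,\dks,\m)$ is a metric measure space with the same Lipschitz
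functions as $(\X,\di,\m)$. By (ii) and Corollary~\ref{cor:ks}(a), each of
them satisfies $\int\Lip_{\dks}[f]^2\de\m=\Ks[f]$. So formula
\eqref{eq:relax}, written for $\dks$, is exactly \eqref{eq:KS}. This energy is
quadratic by Corollary~\ref{cor:ks}(c), which proves (iii).
\end{proof}

\subsection{Further properties of the distance $\dks$}

The two assertions announced in the introduction are now proved. It remains to
check the complementary statements in (iv).

\begin{prop}\label{prop:sob}
Under the assumptions of Theorem~\ref{thm:main}, let $u\in C(\X)\cap L^2(\m)$
satisfy $\tKs[u]<\infty$ and $|Du|_{\Ks}\le L<\infty$ a.e. Then $u\in\LIP(\X)$
and $\ks[u]=|Du|_{\Ks}$ a.e. In particular $\tKs=\Ks$ on
$\LIP(\X)\cap L^2(\m)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:AGS} and part (ii), there are $f_k\in\LIP(\X)$ with
$f_k\to u$ and $\ks[f_k]\to|Du|_{\Ks}$ in $L^2(\m)$. Write the Poincar\'e
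inequality for $f_k$ and $\Lip[f_k]$, use $\Lip[f_k]\le A\,\ks[f_k]$, and let
$k\to\infty$. This gives the hypothesis of Lemma~\ref{lem:tele} with
$M=AC_PL$, so $u$ is Lipschitz.

In a $\lambda$-chart $U$ we have $|\nabla f_k|_*\le\kappa\,\ks[f_k]$ a.e. Thus
$(\nabla f_k)$ is bounded in $L^2(U)$, and it converges weakly to $\nabla u$.
By lower semicontinuity,
$\int_E|\nabla u|_*^2\de\m\le\kappa^2\int_E|Du|_{\Ks}^2\de\m$ for every Borel
set $E\subset U$. Hence
$\ks[u]\le\kappa|\nabla u|_*\le\kappa^2|Du|_{\Ks}$ a.e.\ in $U$, and we let
$\lambda\to1$. Conversely, $|Du|_{\Ks}\le\Lip_{\dks}[u]=\ks[u]$ a.e., because
the slope is an upper gradient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
By Proposition~\ref{prop:sob}, every competitor in \eqref{eq:intr} is
admissible, so the supremum is at most $\dks(x,y)$. This value is attained by
the competitor $\min\{\dks(x,\cdot),\dks(x,y)\}$.

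For the length property we use the midpoint argument of
\cite[Proposition 5.5]{MR}; compare also \cite{Sto}. Suppose that the
$\dks$-balls of radius $r$ around $x$ and $y$ are disjoint, and let
\[
f=(r-\dks(y,\cdot))_+-(r-\dks(x,\cdot))_+ .
\]
The two terms are $1$-Lipschitz for $\dks$ and are nonzero on disjoint open
sets, so $\Lip_{\dks}[f]\le1$ everywhere. By (i) and (ii), $f$ is admissible,
and hence $2r=f(y)-f(x)\le\dks(x,y)$. The two balls therefore meet whenever
$r>\frac12\dks(x,y)$. A complete metric space with this property is a length
space \cite[Theorem 2.4.16]{BBI}.
\end{proof}

\begin{remark}
The proof of (ii) used neither \eqref{eq:PI} nor the length property, so
\eqref{eq:key} holds on every locally Minkowski space. For (i), on the other
hand, \eqref{eq:PI} cannot simply be dropped. Let $E\subset[0,1]$ be a compact
nowhere dense set of positive length, and equip $[0,1]$ with the restriction
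of $\Leb^1$ to the complement of $E$. This is a locally Minkowski length
space. All multiples of $t\mapsto\Leb^1(E\cap[0,t])$ are admissible, so
$\dks(0,1)=+\infty$.
\end{remark}

\end{document}
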